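\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Xb}{\overline X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sphericity in low regularity]{Sphericity of a strictly pseudoconvex
hypersurface in low regularity via a linear system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kossovskiy and Zaitsev found a sphericity criterion for strictly pseudoconvex
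hypersurfaces in $\C^2$ of class $C^k$, $k\ge2$. Their proof constructs a
real-analytic model of the hypersurface and then applies the Cartan--Tresse
theory to it.

We give a short proof that takes place on the hypersurface itself. We write
down a $3\times3$ linear system and a Hermitian form preserved by it. The form
forces the system to be integrable, and a solution maps the hypersurface to the
sphere. The only analytic tools are mollification and linear ODEs. The map
obtained has one more derivative than in the original theorem, which makes the
necessary and the sufficient conditions match.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\C^2$ be a strictly pseudoconvex real hypersurface of class $C^k$,
$k\ge2$, and let $p\in M$. When $M$ is smooth, the theory of Cartan, Tanaka and
Chern--Moser \cite{cartan,tanaka,chern} decides whether $M$ is CR-equivalent to
the unit sphere $S^3$ near $p$: the obstruction is a curvature. Since this
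curvature involves six derivatives of a defining function, it leaves the
following question unanswered.

\medskip
\noindent{\bf Problem.} How can one recognize the sphere when $k$ is small?
\medskip

Kossovskiy and Zaitsev \cite{KZ} answered it by a criterion that can be stated
already for $k=2$. The purpose of this paper is to give an elementary proof of
their theorem. We begin with their terminology. All statements are local at
$p$, and $C^s$ denotes a local H\"older class when $s\ge0$ is not an integer.

\begin{definition}
The hypersurface $M$ is \emph{spherical of class $C^s$} if a neighborhood of
$p$ in $M$ admits a CR-diffeomorphism of class $C^s$ onto an open subset of
$S^3$.
\end{definition}

Take coordinates $(z,w)$ and a defining function $\rho$ with $\rho_w\neq0$.
The slope and the second derivative of the formal Segre variety at a point of
$M$ are
\begin{equation}\label{thetaPhi}
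\theta=-\frac{\rho_z}{\rho_w}\in C^{k-1},\qquad
\Phi=\frac1{(\rho_w)^3}
\begin{vmatrix}0&\rho_z&\rho_w\\ \rho_z&\rho_{zz}&\rho_{zw}\\
\rho_w&\rho_{zw}&\rho_{ww}\end{vmatrix}\in C^{k-2}.
\end{equation}

\begin{definition}
A continuous $(0,1)$ vector field $L$ on $M$ is \emph{regularizing of class
$C^s$}, $s\le k$, if $L\theta$ is a CR function of class $C^s$.
\end{definition}

By strict pseudoconvexity there is exactly one $(0,1)$ field with $L\theta=1$.
It is called \emph{basic}, and it is regularizing of every class $C^s$,
$s\le k$.

\begin{theorem}\label{main}
Let $M\subset\C^2$ be a strictly pseudoconvex hypersurface of class $C^k$,
$k\ge2$, and let $L$ be a nowhere vanishing regularizing vector field of class
$C^s$, $s\le k$.

\smallskip
{\rm(i)} If $s\ge2$ and $M$ is spherical of class $C^s$, then
\[
\Phi,\,L\Phi,\,L^2\Phi,\,L^3\Phi\in C^{s-2},\qquad L^4\Phi=0.
\]

{\rm(ii)} If $s\ge1$ and
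\[
\theta,\,\Phi,\,L\Phi,\,L^2\Phi,\,L^3\Phi\in C^{s},\qquad L^4\Phi=0,
\]
then $M$ is a hypersurface of class $C^{s+2}$ and is spherical of class
$C^{s+2}$.
\end{theorem}

This is \cite[Theorem~1]{KZ} with a stronger conclusion in (ii). The class
obtained there is $C^{(s+1)-}$, that is, $C^{s+1}$ with an arbitrarily small
loss for integer $s$. With the exponent $s+2$, the two parts become converse to
each other.

\begin{corollary}\label{iff}
Let $M$ be as above, let $L$ be basic, and let $3\le t\le k$. Then $M$ is
spherical of class $C^t$ if and only if
$\Phi,L\Phi,L^2\Phi,L^3\Phi\in C^{t-2}$ and $L^4\Phi=0$.
\end{corollary}

As in \cite{KZ}, we first rewrite the conditions of Theorem~\ref{main} as the
statement that $\Phi$ is a cubic polynomial in $\theta$ with CR coefficients.
The difficulty is to get from there to the sphere. In \cite{KZ} this is done by
adapting the analytic regularizability theory of \cite{KZold} to finite
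smoothness. One extends $\Phi$ holomorphically to one side, glues the leaf
space of the resulting foliation to that side, and applies the rough
Newlander--Nirenberg theorem of Hill--Taylor \cite{ht} and the
edge-of-the-wedge theorem. This gives a real-analytic hypersurface, to which
the Cartan--Tresse criterion applies.

We use none of these results. The coefficients of the cubic define a linear
system $dF=\Omega F$ on $M$. A commutator identity shows that the Levi form,
which is a priori only continuous, is of class $C^1$ (Lemma~\ref{levi}). The
same identity shows that an explicit matrix $h$ is Hermitian, and this implies
$dh=\Omega h+h\Omega^*$ (Proposition~\ref{form}). The curvature of $\Omega$ is
then a multiple of both $dz\wedge dw$ and $d\bar z\wedge d\bar w$, so it
vanishes. The first row of a solution $F$ is the required map, in homogeneous
coordinates.

\begin{remark}
The geometric ingredients are classical. The linear system of a cubic second
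order ODE goes back to R.~Liouville \cite{liouville}; it is Cartan's normal
projective connection \cite{cartanproj}. The form $h$ is the usual reduction to
$SU(2,1)$ in CR geometry \cite{cartan,chern}, and the cube root of the Levi
form used to normalize it is Fefferman's \cite{fefferman}. For real-analytic
hypersurfaces it is well known that reality ties together the two Tresse
invariants of the associated ODE, so that a cubic ODE is flat; see
\cite{NS,merker}. When $\Phi\equiv0$, our argument reduces to a proof of the
characterization of Hermitian quadrics due to Jensen \cite{jensen},
Detraz--Tr\'epreau \cite{DT} and Bolt \cite{bolt}. What we add is a direct
construction of $h$ that works for $C^2$ hypersurfaces.
\end{remark}

\section{The cubic condition for hypersurfaces of class $C^2$}

\subsection{Weak derivatives}
After multiplying $w$ by $i$ if necessary, which multiplies $\theta$ and $\Phi$
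by $i$, we can write $M$ as a graph
\[
w=u+i\varphi(z,\bar z,u),\qquad \varphi\in C^k.
\]
We identify $M$ with a ball in the $(z,u)$-space $\R^3$ centered at $p$, and
shrink it when needed. Derivatives are taken in the sense of distributions on
this ball. A $C^1$ vector field can be applied to a continuous function, and
the result can be multiplied by a $C^1$ function. Write
$f_\eps=f*\chi_\eps$ for the standard mollification. We use two facts about
complex vector fields $V,V'$ of class $C^1$.

\smallskip
(A) \emph{If $f$ and $Vf$ are continuous, then $Vf_\eps\to Vf$ locally
uniformly.} This is Friedrichs' lemma \cite{friedrichs}. Indeed, for
$V=\sum b_j\partial_j$ we have
\[
\bigl(Vf_\eps-(Vf)_\eps\bigr)(x)=\sum_j\int\bigl(f(y)-f(x)\bigr)\,
\partial_{y_j}\bigl[(b_j(y)-b_j(x))\chi_\eps(x-y)\bigr]\,dy,
\]
and the kernels are bounded in $L^1$. Consequently, the product and quotient
rules for $V$ hold for such functions.

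\smallskip
(B) \emph{The identity $V(V'f)-V'(Vf)=[V,V']f$ holds if $f\in C^1$. It also
holds if $f,Vf,V'f$ are continuous and $[V,V']$ is of class $C^1$.} To see
this, write it for $f_\eps$ and let $\eps\to0$, using (A) in the second case.

\subsection{The frame and the cubic condition}
Let $X=\partial/\partial z+\theta\,\partial/\partial w$ be the $(1,0)$ field
tangent to $M$, and put
\[
\omega=dw-\theta\,dz,\qquad W=(1+i\varphi_u)^{-1}\partial_u .
\]
The frame $X,\Xb,W$ on $M$ is of class $C^{k-1}$ and is dual to
$dz,d\bar z,\omega$. Expanding the determinant in \eqref{thetaPhi} gives
$\Phi=X\theta$. We set
\[
\lambda=\Xb\theta,\qquad \kappa=W\theta,\qquad \nu=W\bar w,
\qquad\text{so that}\quad d\theta=\Phi\,dz+\lambda\,d\bar z+\kappa\,\omega.
\]
Here $\lambda,\kappa$ are continuous and $\nu\in C^1$. Applying both sides to
$z,\bar z,w$, we find
\begin{equation}\label{brackets}
[\Xb,X]=\lambda W,\qquad [W,X]=\kappa W,\qquad [W,\Xb]=0.
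\end{equation}
Thus $\lambda$ represents the Levi form and has no zeros. We also have
\begin{equation}\label{nu}
W=\nu\ov W,\quad \ov\omega=\nu\omega,\quad |\nu|=1,\quad
\ov\lambda=-\nu\lambda,\quad X\nu=-\kappa\nu,\quad \Xb\nu=\ov\kappa\nu.
\end{equation}
The first three identities follow from the definitions. The fourth comes from
conjugating the first bracket, the fifth from applying the second bracket to
$\bar w$, and the last from the fifth and $|\nu|=1$.

A continuous function $a$ is CR if $\Xb a=0$. Since
\begin{equation}\label{CR}
d(a\,dz\wedge dw)=(\Xb a)\,d\bar z\wedge dz\wedge dw,
\end{equation}
this means that $a\,dz\wedge dw$ is closed. If $a$ is CR of class $C^t$,
$1\le t\le k$, then $da=a_z\,dz+a_w\,dw$ with unique $a_z,a_w\in C^{t-1}$.
These two functions are again CR, because $da\wedge dw$ and $da\wedge dz$ are
closed.

The field $L$ of Theorem~\ref{main} is the product of $\Xb$ and a continuous
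function without zeros. This defines $Lf$ whenever $f$ and $\Xb f$ are
continuous.

\begin{lemma}\label{cubic}
Let $L$ be as in Theorem~\ref{main}, let $0\le t\le s$, and suppose that
$\theta\in C^t$. Then the conditions $\Phi,L\Phi,L^2\Phi,L^3\Phi\in C^t$ and
$L^4\Phi=0$ hold if and only if
\begin{equation}\label{P}
\Phi=P(\theta),\qquad P(y)=a_0+3a_1y+3a_2y^2+a_3y^3,
\end{equation}
for some CR functions $a_0,\dots,a_3$ of class $C^t$.
\end{lemma}

\begin{proof}
The function $c=L\theta$ is CR of class $C^s$ and has no zeros. If \eqref{P}
holds, then $L^j\Phi=c^jP^{(j)}(\theta)$, which gives the conditions.
Conversely, put
\[
P(y)=\sum_{j=0}^3\frac{L^j\Phi}{j!\,c^j}\,(y-\theta)^j .
\]
Then $P(\theta)=\Phi$, and the coefficients of $P$ are of class $C^t$. For
fixed $y$, the sum $L(P(y))$ telescopes to $L^4\Phi\,(y-\theta)^3/(6c^3)=0$.
Hence the coefficients are CR.
\end{proof}

\emph{For the rest of this section we assume \eqref{P} with CR coefficients of
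class $C^s$, $1\le s\le k$.} We write $\Phi'=P'(\theta)$ and
$\Phi''=P''(\theta)$, so that $\Xb\Phi=\lambda\Phi'$ and
$\Xb\Phi'=\lambda\Phi''$.

\subsection{Regularity of the Levi form}

\begin{lemma}\label{levi}
The function $\lambda$ is of class $C^1$ and satisfies
\begin{gather}
X\lambda=\lambda(\Phi'-\kappa),\qquad
\Xb\lambda=\lambda(\ov{\Phi'}-2\ov\kappa),\label{Xlambda}\\
2W\lambda-\lambda\Phi''\ \text{ is real}.\label{real}
\end{gather}
\end{lemma}

\begin{proof}
Apply the first and third brackets in \eqref{brackets} to $\theta\in C^1$. By
(B),
\[
\lambda\Phi'-X\lambda=\lambda\kappa,\qquad W\lambda=\Xb\kappa .
\]
This proves the first formula in \eqref{Xlambda}. The second follows from its
conjugate and \eqref{nu}, since $\lambda=-\ov\lambda/\nu$. In particular,
$X\lambda$ and $\Xb\lambda$ are continuous.

For smooth $f$, the equality $Wf=\lambda^{-1}[\Xb,X]f$ and the quotient rule
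give
\[
Wf=\Xb\Bigl(\frac{Xf}{\lambda}\Bigr)-X\Bigl(\frac{\Xb f}{\lambda}\Bigr)
+\frac{\Xb\lambda\cdot Xf-X\lambda\cdot\Xb f}{\lambda^2}.
\]
Take $f=\lambda_\eps$ and let $\eps\to0$. By (A), the last term tends to zero
and the other terms converge as distributions. Using \eqref{Xlambda} and
$\Xb\kappa=W\lambda$, we obtain
\[
W\lambda=\Xb(\Phi'-\kappa)-X(\ov{\Phi'}-2\ov\kappa)
=\lambda\Phi''-W\lambda-\ov{\lambda\Phi''}+2\,\ov{W\lambda}.
\]
This is \eqref{real}, so far for distributions. On the other hand, \eqref{nu}
gives
\[
\ov{W\lambda}=-\nu^{-1}W(\nu\lambda)=-W\lambda-\lambda\,\nu^{-1}W\nu .
\]
Hence $4W\lambda=\lambda\Phi''-\ov{\lambda\Phi''}-2\lambda\nu^{-1}W\nu$ is
continuous. All three derivatives $X\lambda,\Xb\lambda,W\lambda$ are now
continuous, so $\lambda\in C^1$.
\end{proof}

\subsection{The linear system and its Hermitian form}
A star denotes the conjugate transpose, and $dZ$ is the row $(dz,dw)$. Put
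\[
\sigma_j=a_j\,dz+a_{j+1}\,dw\quad(j=0,1,2),\qquad
\gamma=\begin{pmatrix}\sigma_1&-\sigma_0\\ \sigma_2&-\sigma_1\end{pmatrix}.
\]
The $i$-th row of $d\gamma-\gamma\wedge\gamma$ has the form
$(R_{i1},R_{i2})\,dz\wedge dw$, where the $R_{ij}$ are CR of class $C^{s-1}$.
Let $\pi$ be the column with entries $\pi_i=R_{i2}\,dz-R_{i1}\,dw$. Then
\begin{equation}\label{pi}
d\gamma-\gamma\wedge\gamma=\pi\wedge dZ .
\end{equation}
Our linear system is $dF=\Omega F$, where $\Omega$ is the $3\times3$ matrix
\[
\Omega=\begin{pmatrix}0&dZ\\ \pi&\gamma\end{pmatrix}
=\Omega_1\,dz+\Omega_2\,dw .
\]
The entries of $\Omega_1,\Omega_2$ are CR functions of class $C^{s-1}$.

\begin{proposition}\label{form}
There is a Hermitian $3\times3$ matrix function of class $C^1$,
\[
h=\begin{pmatrix}0&\xi^*\\ \xi&g\end{pmatrix},\qquad
\xi=\begin{pmatrix}\xi_1\\ \xi_2\end{pmatrix},\quad \xi_2\ne0,
\]
such that $\det h=1$ and
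\begin{equation}\label{parallel}
dh=\Omega h+h\Omega^* .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: construction of $h$.} Put
\[
r=\frac{|\lambda|^{2/3}}{\lambda},\qquad
\xi=\begin{pmatrix}-r\theta\\ r\end{pmatrix},\qquad
\beta=d\xi-\gamma\xi .
\]
By Lemma~\ref{levi}, $\xi\in C^1$. By \eqref{nu}, the form $dZ\,\xi=r\omega$ is
purely imaginary:
\begin{equation}\label{imag}
r\omega=-\bar r\,\ov\omega,\qquad\text{that is,}\qquad dZ\,\xi=-\xi^*dZ^* .
\end{equation}
We claim that $\beta=g\,dZ^*$ with a continuous Hermitian matrix $g$. Since
$r^3=\ov\lambda/\lambda^2$, formulas \eqref{Xlambda} and the equality
$W\ov\lambda/\ov\lambda=-\ov{W\lambda}/\lambda$ give
\[
\frac{dr}r=-\tfrac13\Phi'\,dz+\bigl(\ov\kappa-\tfrac13\ov{\Phi'}\bigr)d\bar z
-\frac{2W\lambda+\ov{W\lambda}}{3\lambda}\,\omega .
\]
Substituting $dw=\theta\,dz+\omega$ in the forms $\sigma_j$, we get
\[
\sigma_0+2\theta\sigma_1+\theta^2\sigma_2=\Phi\,dz+\tfrac13\Phi'\omega,\qquad
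\sigma_1+\theta\sigma_2=\tfrac13\Phi'\,dz+\tfrac16\Phi''\omega .
\]
Therefore the $dz$ terms cancel in both of the following expressions, and
\eqref{imag} yields
\begin{align*}
\beta_1+\theta\beta_2
&=r\,(\sigma_0+2\theta\sigma_1+\theta^2\sigma_2-d\theta)
=-|\lambda|^{2/3}\,d\bar z+b\,\ov\omega,\\
\beta_2&=dr+r\,(\sigma_1+\theta\sigma_2)=\bar b\,d\bar z+e\,\ov\omega,
\end{align*}
where
\[
b=\bar r\bigl(\kappa-\tfrac13\Phi'\bigr),\qquad
e=\tfrac16|\lambda|^{-4/3}
\bigl(2W\lambda-\lambda\Phi''+4\Re W\lambda\bigr).
\]
The function $e$ is real by \eqref{real}. With
$S=\left(\begin{smallmatrix}1&-\theta\\0&1\end{smallmatrix}\right)$ we have
$S^*dZ^*=\left(\begin{smallmatrix}d\bar z\\ \ov\omega\end{smallmatrix}\right)$,
so the claim holds with
\[
g=S\begin{pmatrix}-|\lambda|^{2/3}&b\\ \bar b&e\end{pmatrix}S^* .
\]
This defines a continuous Hermitian matrix $h$. Since
$\xi=S\left(\begin{smallmatrix}0\\ r\end{smallmatrix}\right)$, we have
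$\det h=|r|^2|\lambda|^{2/3}=1$.

\smallskip
\emph{Step 2: the derivative along $X$.} We show that
\begin{equation}\label{Xh}
Xh=\Omega(X)\,h,\qquad\text{where}\quad
\Omega h=\begin{pmatrix}r\omega&dZ\,g\\ \gamma\xi&\pi\xi^*+\gamma g\end{pmatrix}.
\end{equation}
The upper left block is the equality $\omega(X)=0$. The off-diagonal blocks
follow by evaluating on $X$ the identity $d\xi=\gamma\xi+g\,dZ^*$ and its
adjoint $d\xi^*=\xi^*\gamma^*+dZ\,g$. For the last block we differentiate
$\beta$, using \eqref{pi} and \eqref{imag}:
\[
dg\wedge dZ^*=d\beta=-d(\gamma\xi)
=-(d\gamma-\gamma\wedge\gamma)\xi+\gamma\wedge\beta
=(\pi\xi^*+\gamma g)\wedge dZ^* .
\]
Wedging with $d\bar z$ and with $d\bar w$ gives
$(dg-\pi\xi^*-\gamma g)\wedge d\bar z\wedge d\bar w=0$. By the conjugate of
\eqref{CR}, this says that $Xg=\pi(X)\xi^*+\gamma(X)g$.

\smallskip
\emph{Step 3: the other two derivatives.} Let
$A=\Omega(X)=\Omega_1+\theta\Omega_2$, so that $\Xb A=\lambda\Omega_2$. Since
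$h$ is Hermitian, $Xh=Ah$ implies $\Xb h=hA^*$. The field $[\Xb,X]=\lambda W$
is of class $C^1$ by Lemma~\ref{levi}, so (B) and (A) give
\[
\lambda\,Wh=\Xb(Ah)-X(hA^*)=\lambda\,\Omega_2h-\ov\lambda\,h\Omega_2^* .
\]
Hence $Wh=\Omega_2h+\nu\,h\Omega_2^*$. We have now verified \eqref{parallel} on
each of $X,\Xb,W$. Its right-hand side is continuous, so $h\in C^1$.
\end{proof}

To solve the system we need the Frobenius theorem for continuous coefficients,
which goes back to Hartman and Wintner \cite{HW}. We include the short proof.

\begin{lemma}\label{frob}
Let $\Omega$ be a square matrix of continuous $1$-forms near $0\in\R^3$ with
$d\Omega=\Omega\wedge\Omega$ in the sense of distributions. Then $dF=\Omega F$
has an invertible $C^1$ solution near $0$ with any prescribed invertible value
$F(0)$.
\end{lemma}

\begin{proof}
On a small ball,
$K^\eps:=d\Omega_\eps-\Omega_\eps\wedge\Omega_\eps
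=(\Omega\wedge\Omega)_\eps-\Omega_\eps\wedge\Omega_\eps$
tends to $0$ uniformly. Define $F$ and $F^\eps$ by solving the linear ODEs
$dF=\Omega F$ and $dF^\eps=\Omega_\eps F^\eps$ along the rays from $0$, with
the given initial value. These matrices are invertible, $F^\eps$ is smooth, and
$F^\eps\to F$ uniformly. The form
$\Psi=(F^\eps)^{-1}(dF^\eps-\Omega_\eps F^\eps)$ vanishes on the radial vector
field and satisfies $d\Psi+\Psi\wedge\Psi=-(F^\eps)^{-1}K^\eps F^\eps$. By the
Poincar\'e homotopy formula,
\[
\Psi_x(v)=-\int_0^1t\,\bigl((F^\eps)^{-1}K^\eps F^\eps\bigr)_{tx}(x,v)\,dt,
\]
which tends to $0$ uniformly. Thus $dF^\eps\to\Omega F$ uniformly.
\end{proof}

\section{Sphericity of hypersurfaces in $\C^2$}

We now prove the two parts of Theorem~\ref{main}.

\begin{proof}[Proof of necessity]
Let $H=(H_1,H_2)$ be a CR-diffeomorphism of class $C^s$, $s\ge2$, onto an open
subset of $S^3$. Apply $X$ and $X^2$ to $H_1\ov H_1+H_2\ov H_2=1$. Since
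$X\ov H_j=0$, the vectors $XH$ and $X^2H$ are both annihilated by the nonzero
covector $(\ov H_1,\ov H_2)$. Hence $\det(XH,X^2H)=0$. Now
\[
XH=H_z+\theta H_w,\qquad X^2H=Q(\theta)+\Phi H_w,
\]
where $Q(y)=H_{zz}+y(H_{zw}+H_{wz})+y^2H_{ww}$ has CR coefficients of class
$C^{s-2}$. Therefore
\[
\Delta\,\Phi=-\det\bigl(H_z+\theta H_w,\,Q(\theta)\bigr),\qquad
\Delta=\det(H_z,H_w).
\]
The CR function $\Delta$ has no zeros. Indeed,
$\Delta\,dz\wedge dw=H^*(dz\wedge dw)$, and $dz\wedge dw$ vanishes nowhere on
$S^3$. So \eqref{P} holds with CR coefficients of class $C^{s-2}$, and
Lemma~\ref{cubic} with $t=s-2$ gives (i).
\end{proof}

\begin{proof}[Proof of sufficiency]
By Lemma~\ref{cubic}, \eqref{P} holds with CR coefficients of class $C^s$,
$s\ge1$. Let $\Omega$ and $h$ be as in Proposition~\ref{form}.

\smallskip
\emph{Step 1: integrability.} Let $K=d\Omega-\Omega\wedge\Omega$. Its
coefficients are distributions of order at most one. Since $\Omega_1,\Omega_2$
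are CR, \eqref{CR} gives $K\wedge dz=K\wedge dw=0$. In particular,
$K^*\wedge d\bar z=0$. As $h\in C^1$, we may apply $d$ to \eqref{parallel}, and
we obtain
\[
Kh+hK^*=0 .
\]
Since $h$ is invertible, it follows that $K\wedge d\bar z=0$ as well. But
$dz,dw,d\bar z$ is a $C^1$ coframe on $M$, so $K=0$.

\smallskip
\emph{Step 2: the map.} The matrix $h(p)$ has determinant $1$ and a zero on the
diagonal. Hence it is congruent to $G=\operatorname{diag}(1,-1,-1)$.
Lemma~\ref{frob} gives an invertible $C^1$ solution of $dF=\Omega F$ with
$h(p)=F(p)\,G\,F(p)^*$. By \eqref{parallel}, the matrix $F^{-1}h(F^*)^{-1}$ is
constant, so
\[
h=FGF^* .
\]
Let $f_0,f_1,f_2$ be the rows of $F$, and write $f_0=(x_0,x_1,x_2)$. The upper
left entry of the last identity and the first row of the system read
\[
|x_0|^2=|x_1|^2+|x_2|^2,\qquad df_0=f_1\,dz+f_2\,dw .
\]
Since $f_0\ne0$, we have $x_0\ne0$, and $H=(x_1/x_0,\,x_2/x_0)$ is a CR map of
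$M$ into $S^3$. If $dH(v)=0$ for a real tangent vector $v$, then $df_0(v)$ is a
multiple of $f_0$. The rows of $F$ are independent, so $dz(v)=dw(v)=0$ and
$v=0$. Thus $H$ is a CR-diffeomorphism near $p$.

\smallskip
\emph{Step 3: regularity.} Since $\Omega\in C^{s-1}$, repeated use of
$dF=\Omega F$ gives $F\in C^s$, and hence $\xi,g\in C^s$. The first column of
\eqref{parallel} says that $\Re(dZ\,\xi)=0$ and $d\xi=\gamma\xi+g\,dZ^*$. The
former equation can be written as
\begin{equation}\label{graph}
(\Im\xi_2)\,d\varphi=\Re(\xi_1\,dz+\xi_2\,du).
\end{equation}
Here $\Im\xi_2\ne0$, since otherwise the coefficient of $du$ would give
$\xi_2=0$. So $\varphi\in C^{s+1}$, and therefore $dZ,\gamma\in C^s$. The
equation for $d\xi$ now gives $\xi\in C^{s+1}$, and \eqref{graph} gives
$\varphi\in C^{s+2}$. Thus $M$ is of class $C^{s+2}$.

Next, $df_0\in C^s$, so $f_0\in C^{s+1}$. Let $\times$ be the bilinear cross
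product in $\C^3$. Since $f_0\times f_0=0$, the forms $\pi_i$ drop out of
\[
d(f_0\times f_i)=df_0\times f_i+f_0\times(\gamma_{i1}f_1+\gamma_{i2}f_2),
\qquad i=1,2 .
\]
The right-hand side is of class $C^s$, so $f_0\times f_i\in C^{s+1}$. Finally,
$x_0^2\,dH_j=x_0\,dx_j-x_j\,dx_0$ is, up to sign, a component of
\[
f_0\times df_0=(f_0\times f_1)\,dz+(f_0\times f_2)\,dw\in C^{s+1}.
\]
Hence $H\in C^{s+2}$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
Apply part (i) of Theorem~\ref{main} with $s=t$ and part (ii) with $s=t-2$,
noting that $\theta\in C^{k-1}\subset C^{t-2}$.
\end{proof}

\end{document}
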